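\documentclass[english,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,babel,mathtools,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Universal Dynamics in Scalar Equations with One State-dependent Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract} Scalar equations with monotone negative feedback and a constant delay obey a Poincar\'e--Bendixson theorem. Results of the same kind are known for state-dependent delays, provided the delayed time increases along solutions. We show that without this proviso every robust finite-dimensional dynamics occurs, already in the equation $x'(t)=-x(t-r(x(t)))$. There is a single bounded smooth function $r>0$ for which, in every dimension, a $C^1$-dense set of embeddings of the ball into its interior appear as return maps on exponentially attracting invariant discs. In particular, this one equation has hyperbolic strange attractors of arbitrarily large dimension. For a general right-hand side $g(x(t),x(t-r(x(t))))$, any such map can be approximately realised by the choice of $r$ alone, near every equilibrium at which the delayed negative feedback exceeds the damping. This threshold is sharp.
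\end{abstract}

\noindent\textbf{Keywords} State-dependent delay equations, monotone feedback, realisation of dynamics, strange attractors\\
\textbf{MSC2020} Primary 34K43 Secondary 34K23, 34K19, 37D45

\tableofcontents

\section{Introduction}

In a state-dependent delay equation the solution decides which part of its own past is fed back. The simplest equation of this kind is scalar and has one delay, which depends on the present state only:
\begin{equation}\label{eq:sdd}
 x'(t)=g\big(x(t),x(t-r(x(t)))\big),\qquad r\colon\R\to(0,h).
\end{equation}
We write $x_t(s)\coloneqq x(t+s)$ for $s\in[-h,0]$. We call $\eta(t)\coloneqq t-r(x(t))$ the \textbf{lag} and say that the solution \textbf{reads} the time $\eta(t)$. The $H^1$-theory of Frohberg and Waurick \cite{FW} gives, for Lipschitz continuous $g$ and $r$, one global solution for each Lipschitz continuous pre-history. Their test case for the sharpness of this theory has the form
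\begin{equation}\label{eq:lin0}
 x'(t)=-x\big(t-r(x(t))\big),
\end{equation}
in which the delay is the only nonlinearity. Once well-posedness is settled, the main question is what such equations can do that equations with constant delay cannot. For monotone negative feedback, $\partial_2g<0$, we mention four groups of results:
\begin{enumerate}
\item[(i)] the planar theory for constant delays \cite{MPS,W95},
\item[(ii)] its extension to state-dependent delays with increasing lag \cite{KA,K19},
\item[(iii)] chaos for delays which are functionals of the whole history \cite{LW,KMW}, and
\item[(iv)] numerical studies of equations with two state-dependent delays \cite{CHK}.
\end{enumerate}

In (i), the limit set of a bounded solution either contains an equilibrium or is a periodic orbit \cite{MPS}. For the standard class $g(\xi,\zeta)=-\mu\xi+f(\zeta)$, the slowly oscillating solutions have an attractor of dimension at most two \cite{W95}. In (ii), Krisztin and Arino obtain such an attractor for \eqref{eq:sdd}, and Kennedy proves a Poincar\'e--Bendixson theorem. Both work under hypotheses which make $\eta$ increasing. Slowly oscillating periodic solutions exist under much weaker assumptions on $r$, see \cite{MPN}.

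In (iii), Lani-Wayda and Walther construct a functional $d$ for which $x'(t)=-\alpha x(t-d(x_t))$ has chaotic solutions of Shilnikov type. Kennedy, Mao and Wendt give a chaotic example $x'(t)=f(x(t-d(x_t)))$ with monotone $f$. In (iv), invariant tori are found for linear feedback with two delays. To the best of our knowledge, it has been open whether \eqref{eq:sdd} with $\partial_2g<0$ admits any recurrent behaviour other than equilibria and periodic orbits.

We show that it admits all robust finite-dimensional behaviour, and that this behaviour attracts open sets of pre-histories. A \textbf{test map} is a $C^1$-embedding $F\colon K\to\inter K$, where $K\subseteq\R^n$ is compact and convex with non-empty interior and $n$ is arbitrary. We say that \eqref{eq:sdd} \textbf{realises} $F$ if there is a $C^1$-embedding $\iota\colon K\to C^1[-h,0]$ with the following properties.
\begin{enumerate}
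\item[(R1)] The solution with pre-history $\iota(u)$ returns to $\iota(K)$, and its first return is $\iota(F(u))$. The return time is a $C^1$-function of $u$.
\item[(R2)] There are $C,c>0$ such that every Lipschitz continuous $\phi$ with $\Delta\coloneqq\|\phi-\iota(u_0)\|_\infty<c$ for some $u_0\in K$ generates a global solution $x$ satisfying
\[
 \|x_{t_j}-\iota(u_j)\|_{C^1}+|u_j-F(u_{j-1})|\le C2^{-j}\Delta\qquad(j\ge1)
\]
for suitable $u_j\in K$ and times $t_j\to\infty$ with bounded gaps.
\end{enumerate}
By the Sobolev embedding theorem, (R2) covers all Lipschitz continuous pre-histories in an $H^1$-neighbourhood of $\iota(K)$.

\begin{thm}\label{thm:local}
Let $g\in C^1(\R^2)$ with $g(0,0)=0$, $\partial_1g(0,0)=-\mu$ and $\partial_2g(0,0)=-k$, where $0\le\mu<k$. There is $h=h(\mu,k)>0$ with the following property. For every test map $F$ and every $\gamma>0$ there is a smooth $r\colon\R\to(0,h)$, constant outside $[-\gamma,\gamma]$, such that \eqref{eq:sdd} realises a test map $\widetilde F$ with $\|\widetilde F-F\|_{C^1}<\gamma$, by solutions with $|x|<\gamma$. Every pair sufficiently $C^1$-close to $(g,r)$ realises such a map as well.
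\end{thm}

For linear $g$, a single delay function serves for countably many maps.

\begin{thm}\label{thm:univ}
Let $0\le\mu<k$, let $F_1,F_2,\ldots$ be test maps of arbitrary dimensions, and let $\gamma_j>0$. Then there is a smooth, Lipschitz continuous $r\colon\R\to(0,h)$ such that
\[
 x'(t)=-\mu x(t)-kx\big(t-r(x(t))\big)
\]
realises, for every $j$, a test map $\widetilde F_j$ with $\|\widetilde F_j-F_j\|_{C^1}<\gamma_j$. In particular, one equation of the form \eqref{eq:lin0} realises a $C^1$-dense set of test maps of the unit ball of $\R^n$ for all $n$ simultaneously.
\end{thm}

The solutions we construct are close to a trapezoidal wave. Its two plateaus are held in place by steep parts of $r$, and they erase all information. A flank which reads a plateau has a fixed shape, so each piece of it is described by one number, its displacement in time. These displacements serve as memory. Changing $r$ on a short interval of levels makes a flank read an earlier piece of a flank, and so performs an operation on the displacements. There are two obstacles. Each level is crossed twice per period with the same delay, so an operation meant for one flank must not disturb the other. Moreover, monotonicity of the feedback prescribes the sign with which a stored number can be read. We overcome the first by an explicit choice of timing. For the second we let the solution read times at which its velocity almost vanishes. This gives arbitrarily strong contraction and amplification, from which we obtain coefficients of both signs, and it also gives a nonlinear operation.

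Several ideas are borrowed. Reducing a delay equation to finite dimensions by step functions and smoothing afterwards is familiar from \cite{HW}. The realisation of arbitrary dynamics in a restricted class of equations goes back to \cite{Sm}, where a sign constraint is also offset by a large common term. See \cite{Po} for parabolic equations, and \cite{FM} for delay equations with a number of delays that grows with the dimension. The approximation by ridge functions in Section \ref{sec:real} is the standard one from \cite{Pi}. As in \cite{FW}, we estimate in a weak norm on a convex set of histories with bounded derivative.

Section \ref{sec:pre} collects the prerequisites. In Section \ref{sec:model} we construct a finite-dimensional model with piecewise constant delay. Section \ref{sec:key} contains the key estimate, which compares this model with smooth equations. The theorems are proved in Section \ref{sec:real}. Applications, comments and a conclusion follow in Sections \ref{sec:appl}--\ref{sec:con}.

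\section{Functional analytic prerequisites and the phase equation}\label{sec:pre}

Let $g\in C^1(\R^2)$ and $r\in C^1(\R;(0,h))$. We use the following result of Walther \cite{W03,W04}; see also \cite[Section 3]{HKWW}.

\begin{thm}\label{thm:walther}
The set $X\coloneqq\{z\in C^1[-h,0];\ z'(0)=g(z(0),z(-r(z(0))))\}$ is a $C^1$-submanifold of $C^1[-h,0]$, on which \eqref{eq:sdd} defines a local semiflow. For $t>h$ the map $(t,z)\mapsto x_t$ is of class $C^1$. Its derivative in a direction $v\in T_zX$ is $y_t$, where $y_0=v$ and
\begin{equation}\label{eq:var}
 y'=Ay+B\,y(\eta),\qquad B\coloneqq\partial_2g(x,x(\eta)),\quad A\coloneqq\partial_1g(x,x(\eta))-B\,x'(\eta)\,r'(x).
\end{equation}
\end{thm}

Our delay functions will be very steep. The next observation removes $r'$ from \eqref{eq:var}.

\begin{lem}[Phase equation]\label{lem:phase}
For $t>0$ the function $x'$ solves \eqref{eq:var}. Where $x'\ne0$, the function $\psi\coloneqq-y/x'$ is the variation of the time at which $x$ passes a fixed level, and
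\begin{equation}\label{eq:phase}
 \psi'=-\frac{B}{x'}\big(y(\eta)+x'(\eta)\psi\big).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows by differentiating \eqref{eq:sdd}, and the second from the implicit function theorem. In the quotient rule for $(y/x')'$ the terms containing $A$ cancel, which gives \eqref{eq:phase}.
\end{proof}

We also need a standard invariant graph lemma. We include the proof because the threshold must not depend on the Banach space.

\begin{lem}\label{lem:graph}
Let $K\subseteq\inter K'$ be compact convex subsets of $\R^n$ and let $F\colon K'\to\inter K$ be a $C^1$-embedding. The following holds for all sufficiently small $\gamma>0$. Let $Y$ be any Banach space and $\mathcal B\subseteq Y$ a bounded closed convex set containing $0$. Let $\Pi=(\Pi_1,\Pi_2)$ be of class $C^1$ near $K'\times\mathcal B$, with $\Pi_2(K'\times\mathcal B)\subseteq\mathcal B$. Assume that on $K'\times\mathcal B$ the map $\Pi$ differs from $(u,y)\mapsto(F(u),0)$ by at most $\gamma$ in value and derivative. Then there is a $C^1$-map $\Gamma\colon K'\to\mathcal B$ with $\|D\Gamma\|\le1$ and
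\begin{equation}\label{eq:attr}
 \|\Pi_2(u,y)-\Gamma(\Pi_1(u,y))\|\le\tfrac12\|y-\Gamma(u)\|\qquad(u\in K,\ y\in\mathcal B).
\end{equation}
\end{lem}
\begin{proof}
Consider the complete space of $1$-Lipschitz maps $\Gamma\colon K'\to\mathcal B$ with the uniform metric, and put $f_\Gamma\coloneqq\Pi_1(\cdot,\Gamma(\cdot))$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $K$ and supported in $\inter K'$. The map $F$ is bi-Lipschitz, and $f_\Gamma-F$ is $O(\gamma)$ in the uniform and the Lipschitz norm. Hence each $f_\Gamma$ is injective with a uniformly Lipschitz inverse. By a degree argument, $f_\Gamma(\inter K')\supseteq f_{\widetilde\Gamma}(\supp\chi)$ for all $\Gamma,\widetilde\Gamma$. Define
\[
 \mathcal T\Gamma\coloneqq\big(\chi\,\Pi_2(\cdot,\Gamma(\cdot))\big)\circ f_\Gamma^{-1}\ \text{ on }f_\Gamma(K'),\qquad \mathcal T\Gamma\coloneqq0\ \text{ elsewhere}.
\]
The map $\chi\Pi_2$ takes values in $\mathcal B$ and has Lipschitz constant $O(\gamma)$. Moreover, $|f_\Gamma^{-1}-f_{\widetilde\Gamma}^{-1}|=O(\gamma)\|\Gamma-\widetilde\Gamma\|_\infty$ where both are defined. So $\mathcal T$ is a contracting self-map. Its fixed point satisfies $\Gamma(f_\Gamma(u))=\Pi_2(u,\Gamma(u))$ on $K$, which gives \eqref{eq:attr} with the factor $2\gamma$.

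Finally, $\mathcal T$ preserves $C^1$-maps. With $P=D\Gamma$ we have
\[
 D(\mathcal T\Gamma)\circ f_\Gamma=\big(D(\chi\Pi_2)(\id,P)\big)\big(D\Pi_1(\id,P)\big)^{-1}.
\]
On continuous fields $P$ with $\|P\|\le1$, this formula defines a uniform contraction which depends continuously on $\Gamma$. By the fibre contraction theorem \cite{HP}, the derivatives of $\mathcal T^j0$ converge uniformly. Thus the fixed point is of class $C^1$.
\end{proof}

\section{A model with piecewise constant delay}\label{sec:model}

In this section and the next, $0\le\nu<1$ and $g_0(\xi,\zeta)\coloneqq-\nu\xi-\zeta$. A \textbf{rising ramp} is a solution of $x'=g_0(x,-1)$, and a \textbf{falling ramp} is a solution of $x'=g_0(x,1)$. Put
\[
 \theta(\xi)\coloneqq\int_{-1}^\xi\frac{\dd\zeta}{1-\nu\zeta},\qquad\tau\coloneqq\theta(1),\qquad d\coloneqq\tfrac12\theta(-\nu),\qquad h\coloneqq5\tau.
\]
A rising ramp needs the time $\theta(\xi)$ from $-1$ to $\xi$, and a falling ramp needs $\theta(-\xi)$ from $1$ to $\xi$. Since $\theta$ is increasing and convex,
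\begin{equation}\label{eq:d}
 0<2d\le\theta(0)\le\tau/2.
\end{equation}
Fix a compact interval $I\subseteq(0,h)$ containing $2\tau$; it matters only for Theorem \ref{thm:univ}. Choose $H\in[4\tau,5\tau)$ with $\max I<H$, and let $L\coloneqq H-\tau$.

\subsection{The timing}

The \textbf{skeleton} is the periodic function which rises from $-1$ to $1$ along a ramp, stays at $1$ for the time $L+d$, falls to $-1$ along a ramp, and stays there for the time $L$. Its two \textbf{flanks} are the ascent and the descent. With the delay $2\tau$ each flank reads the preceding plateau, so it solves \eqref{eq:sdd} with $g=g_0$.

At certain levels we want one flank, called \textbf{active}, to read the most recent passage of a given flank through a given level. The same delay is then imposed on the other flank, called \textbf{passive}. We use the following eight types, where $0<a<b<1$. The last column is the time read by the passive flank, counted from the start of that flank, in the limit $a\to0$, $b\to1$.

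\begin{center}\small
\begin{tabular}{cclllc}
type&level&active&reads the&delay&passive flank reads\\\hline
1&$1$&descent&ascent at $-\nu$&$H-d$&$-L+d$\\
2&$-1$&ascent&descent at $\nu$&$H-2d$&$-L+2d$\\
3&$b$&descent&ascent at $a$&$H+d+\theta(-b)-\theta(a)$&$-L+\theta(0)-d$\\
4&$-b$&descent&descent at $b$&$\theta(b)-\theta(-b)$&$-\tau$\\
5&$-b$&ascent&descent at $-b$&$H+\theta(-b)-\theta(b)$&$-L+\tau$\\
6&$a$&ascent&descent at $-b$&$H+\theta(a)-\theta(b)$&$-L$\\
7&$a$&ascent&descent at $-\nu a$&$H+\theta(a)-\theta(\nu a)$&$\theta(0)-H$\\
8&$a$&ascent&ascent at $-\nu a$&$\theta(a)-\theta(-\nu a)$&$\theta(0)$
\end{tabular}
\end{center}

\begin{lem}\label{lem:timing}
Let $a\neq\nu$ be small and let $b>\nu$ be close to $1$. Then all delays in the table lie in $(0,h)$, and the following hold.
\begin{enumerate}
\item[(a)] In types 1--6 the passive flank reads an interior point of the preceding plateau.
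\item[(b)] In types 7 and 8 the descent reads a level in $(a,b)$, on the preceding ascent and on itself, respectively. Its velocity is therefore negative.
\item[(c)] The velocity of the active flank is non-zero and has the correct sign in types 3--6. It vanishes in types 1, 2, 7 and 8.
\end{enumerate}
\end{lem}
\begin{proof}
The delays are positive, and by \eqref{eq:d} their limits are at most $H$. The plateau before an ascent occupies $(-L,0)$, and the plateau before a descent occupies $(-L-d,0)$. So (a) follows from the last column, \eqref{eq:d} and $L\ge3\tau$.

The ascent preceding a descent starts at $-H-d$. In type 7 it is read at its own time $\theta(0)+d+o(1)$, and $\theta(0)<\theta(0)+d<\tau$. In type 8 the descent reads itself with a small positive delay. This proves (b). For (c), evaluate $g_0$. In types 3--6 the velocities are $-\nu b-a$, $-(1-\nu)b$, $(1+\nu)b$ and $b-\nu a$.
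\end{proof}

Fix such $a$ and $b$, and a level $x_*\in(b,1)$. Choose disjoint neighbourhoods of $a$, $b$ and $-b$ so small that the strict inequalities in Lemma \ref{lem:timing} persist when the levels involved vary in them. We also require that they avoid $0$, $\pm\nu$, $\pm1$, $x_*$ and all levels read by either flank in types 7 and 8.

\subsection{Windows and registers}

Choose finitely many distinct points $\xi$ in these neighbourhoods, each with one of the types 3--8 belonging to its neighbourhood. Each point is the left end of a short interval of levels, a \textbf{window}. Two further short windows of types 1 and 2, the \textbf{shelves}, lie at the two ends of $[-1,1]$. Every window has a \textbf{source level}, which the active flank is to read on entering it.
\begin{itemize}
\item For a shelf, the source level is the one in the table.
\item For types 3--6, it is a level in the appropriate neighbourhood, different from all the points $\xi$.
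\item A window of type 7 or 8 is called a \textbf{stall window}. It depends on a small $\delta>0$ and on parameters $\alpha,\beta>0$, with $\alpha<\beta$ in type 7 and $\alpha>\beta$ in type 8. The source level lies below $-\nu\xi$, at the time distance $\alpha\delta$ from it along the ramp to be read. If $m_\xi$ is the modulus of the slope of that ramp at $-\nu\xi$, the window has length $\frac12m_\xi|\beta^2-\alpha^2|\delta^2$.
\end{itemize}

Define a periodic function $p$ as follows. Its plateaus have the same lengths as those of the skeleton. Each flank is a ramp, except in the windows where it is active. There it solves $x'=g_0(x,Z)$, where $Z$ is the ramp of the kind to be read which equals the source level at the moment of entry. Normalise time so that $p$ descends through $x_*$ at $t=0$. The pieces of a flank between its active windows are its \textbf{registers}.

Define a step function $\rho$ on $[-1,1]$. On a window, $\rho$ is the time from the passage of $p$ through the source level to the entry of the active flank. Elsewhere, $\rho\coloneqq2\tau$. There is no circularity here, since $p$ was defined without $\rho$.

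As the windows shrink, $p$ approaches the skeleton. Hence, for short windows, each active window reads from a compact part of a single register, and Lemma \ref{lem:timing}(a),(b) remain valid. It follows that both flanks of $p$ solve \eqref{eq:sdd} for $(g_0,\rho)$, except that the descent does not solve it in the stall windows.

We distinguish $m$ \textbf{output registers} on the ascent. They comprise the registers read by windows of type 3, and the last of them is the uppermost register. For $w\in\R^m$ the \textbf{model solution} $x^w$ is defined as follows.
\begin{itemize}
\item In the pre-history $p|_{[-h,0]}$, replace the $j$-th output register by $p(\cdot-\delta w_j)$. Only the interiors of these registers and of the plateau at $1$ will be read.
\item Starting from $x^w(0)=x_*$, solve \eqref{eq:sdd} for $(g_0,\rho)$ until $-1$ is reached.
\item Rest at $-1$ until $t-\rho(-1)$ equals the time at which the descent passed $\nu$. Then resume the equation.
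\item Proceed symmetrically at $1$, and stop on descending through $x_*$.
\end{itemize}
On each register, $x^w$ is a translate $p(\cdot-\delta s)$. We call $s$ the \textbf{shift} of the register. The stall windows subdivide the middle register of the descent, and its parts may have slightly different shifts. The \textbf{model return map} $G_\delta$ is given by
\[
 G_\delta(w)_j\coloneqq\text{(shift of the new $j$-th output register)}-\text{(shift at the final passage of $x_*$)}.
\]

\begin{lem}\label{lem:ops}
Suppose that a flank enters an active window of type 3--8 with shift $s$, and that the register it reads has shift $s_0$. Then it leaves with shift $s_0+\Phi_\delta(s-s_0)$. As $\delta\to0$, the maps $\Phi_\delta$ converge in $C^1_{\mathrm{loc}}$ to the following maps $\Phi$.
\begin{enumerate}
\item[(a)] In types 3--6, $\Phi(s)=\lambda s$ with $0<\lambda\ne1$. The factor $\lambda$ depends continuously on the length of the window and tends to $1$ as the length tends to $0$. In types 5 and 6, $\lambda<1$.
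\item[(b)] In type 7, $\Phi(s)=\sqrt{(\alpha+s)^2+\beta^2-\alpha^2}-\beta$ for $s>-\alpha$.
\item[(c)] In type 8, $\Phi(s)=\beta-\sqrt{(\alpha-s)^2+\beta^2-\alpha^2}$ for $s<\alpha-\sqrt{\alpha^2-\beta^2}$.
\end{enumerate}
An active flank leaves a shelf with the shift of the register it reads. A passive passage does not change the shift in types 1--6. In types 7 and 8 it changes the shift by $O(\delta)$ in $C^1_{\mathrm{loc}}$.
\end{lem}
\begin{proof}
Let $Z$ be the ramp which agrees with $p$ on the register being read. The time at which the level $x$ is reached solves
\begin{equation}\label{eq:level}
 \frac{\mathrm dt}{\mathrm dx}=\frac1{g_0(x,Z(t-\rho-\delta s_0))}.
\end{equation}
The equation for $t-\delta s_0$ does not contain $s_0$. This gives the asserted form, with $\Phi_\delta(0)=0$.

In types 3--6 the transfer map of \eqref{eq:level} is smooth and, up to translations, independent of $\delta$. Hence $\Phi_\delta$ converges to its linearisation. The factor is $\lambda=\exp\int Z'/g_0^2\dd x$, integrated in the direction of the flank. This proves (a).

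In a stall window put $x=\xi+\delta^2\hat x$. Let $\delta q$ be the time distance from the lag to the passage of the register read through $-\nu\xi$. Then \eqref{eq:level} becomes
\[
 \frac{\mathrm dq}{\mathrm d\hat x}=\pm\frac{1}{m_\xi q+O(\delta)},
\]
with a smooth remainder, and with the upper sign in type 7. Thus $q^2$ changes by $\beta^2-\alpha^2+O(\delta)$. On entry, $q=\alpha\pm(s-s_0)$. This gives (b) and (c).

The rule for leaving a plateau commutes with translations of the register read. In types 1--6 the passive flank reads a plateau and remains a ramp. In types 7 and 8 it solves an equation \eqref{eq:level} with velocity bounded away from zero, on an interval of length $O(\delta^2)$.
\end{proof}

If $\alpha,\beta\to\infty$ with $\alpha/\beta=\lambda$ fixed, the maps in (b) and (c) converge to $s\mapsto\lambda s$ in $C^1_{\mathrm{loc}}(\R)$. So type 7 approximates every linear contraction, and type 8 every linear expansion.

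\subsection{Prescribing the return map}

For a compact set $W\subseteq\R^m$, let $\mathcal C(W)$ consist of the finite sums
\[
 \sum_iq_i\Big(\frac1{1+\ell_i(w)}-1\Big),\qquad q_i>0,\quad\ell_i\text{ linear},\quad|\ell_i|\le\tfrac12\text{ on }W.
\]

\begin{prop}\label{prop:program}
Let $G\in\mathcal C(W)^m$ and $\gamma>0$. The windows can be chosen so that, for all sufficiently small $\delta$, the model solutions exist for $w$ near $W$ and $\|G_\delta-G\|_{C^1(W)}<\gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:ops}, it suffices to compose the limit maps $\Phi$.

\emph{Step 1: the layout.} We use $m$ windows of each of the types 3, 4 and 5. A \textbf{block} consists of one window of type 7, then $m$ of type 6, then one of type 8, in ascending order. Near $a$ we place, for $j=1,\ldots,m$ in turn, one block followed by one group for each summand of $G_j$. A group consists of a block, a window of type 7 and another block. The register following the windows belonging to $G_j$ is the $j$-th output register. Fix points for all these windows, and source levels in the registers named below. This determines how short the windows have to be.

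\emph{Step 2: transport along the descent.} The descent starts with shift $e_0=0$. Its $j$-th window of type 3 reads the $j$-th output register, and is left with a shift $e_j$. The middle register has shift $f_0\coloneqq e_m$. The $j$-th window of type 4 reads the register with shift $e_{j-1}$, and is left with a shift $f_j$. Thus
\[
 e_j=w_j+\lambda_j(e_{j-1}-w_j),\qquad f_j=e_{j-1}+\lambda_j'(f_{j-1}-e_{j-1}),\qquad\lambda_j,\lambda_j'\ne1.
\]
If $f_0=\dots=f_m$, then $e_0=\dots=e_m$. In that case all $e_j$ vanish, and so does $w$. Hence $w\mapsto(f_j-f_0)_{j=1}^m$ is a linear isomorphism. All operations commute with adding a constant to all shifts, so from now on we subtract $f_0$. Then every linear function of $w$ is a linear combination of $f_1,\ldots,f_m$. The ascent starts with shift $0$, and the windows of type 7 read the shift $0$.

\emph{Step 3: linear operations.} Let $m$ consecutive windows of type 5 or 6 read the registers with shifts $f_1,\ldots,f_m$, with factors $\lambda''_j<1$. Together they act by
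\[
 s\mapsto\Big(1-\sum_jc_j\Big)s+\sum_jc_jf_j,\qquad c_j=(1-\lambda_j'')\prod_{i>j}\lambda_i''.
\]
By Lemma \ref{lem:ops}(a), there is $0<\omega<1/(4m)$ such that all weights $c_j\in(0,2\omega)$ can be obtained in each such sequence, with admissible lengths. In type 5 take $c_j=\omega$. The register of the ascent which contains the level $-\nu$, and the levels read in type 8, then has the shift
\[
 s_+\coloneqq\omega(f_1+\dots+f_m).
\]
Consider a block whose stall windows act linearly, with factors $\lambda_-<1<\lambda_+$. It maps $s$ to
\[
 s_++\lambda_+\Big[\Big(1-\sum_jc_j\Big)\lambda_-s+\sum_jc_jf_j-s_+\Big].
\]
Let $\lambda>0$ and $\ell=\sum_jl_jf_j$ be given, with $l_j$ of any sign. For large $\lambda_+$, the choices
\[
 c_j\coloneqq\omega+\frac{l_j-\omega}{\lambda_+},\qquad\lambda_-\coloneqq\frac{\lambda}{\lambda_+(1-\sum_jc_j)}
\]
are admissible, and the block acts by
\begin{equation}\label{eq:L}
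 s\mapsto\lambda s+\ell(w).
\end{equation}
Hence actual blocks approximate every map \eqref{eq:L} in $C^1_{\mathrm{loc}}$.

\emph{Step 4: nonlinear operations.} A window of type 7 with $\alpha=1$ and $\beta^2=1+2c$ acts by
\[
 s\mapsto\sqrt{(1+s)^2+2c}-\sqrt{1+2c}=s+c\Big(\frac1{1+s}-1\Big)+O(c^2),
\]
in $C^1$ for $|s|\le3/4$. Precede it by $s\mapsto(c/q)s+\ell(w)$ and follow it by $s\mapsto(q/c)(s-\ell(w))$, where $q>0$ and $|\ell|\le1/2$ on $W$. Both maps are of the form \eqref{eq:L}. As $c\to0$, the composition converges in $C^1$, for bounded $s$ and $w\in W$, to
\[
 s\mapsto s+q\Big(\frac1{1+\ell(w)}-1\Big).
\]
So each group can add its summand with arbitrary accuracy. In the first block belonging to $G_j$, use \eqref{eq:L} with $\ell=s_+$ and $\lambda$ small. The $j$-th output register then has a shift as close to $s_++G_j(w)$ in $C^1(W)$ as we wish. The next descent leaves its shelf with the shift $s_+$, and the claim follows.
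\end{proof}

\section{A key estimate for smooth delays}\label{sec:key}

Fix $W$ and the windows from Proposition \ref{prop:program}. Let $J\subseteq(-h,0)$ consist of one compact interval inside the plateau of $p$ at $1$, and one inside each output register. We take these so large that, for small $\delta$, the interior of $J$ contains all negative times read by the descents of the model solutions.

At a jump of $\rho$, both adjacent values give a flank a non-zero velocity of the correct sign. So do all intermediate values. Indeed, $g_0$ is monotone in its second argument, and between the two times read the function has a single hump (for a descent) or a single trough (for an ascent). Since $\max I<H$, the same is true of all delays in $I$ at the level $0$, if the windows are short. On the descent these velocities are bounded away from zero uniformly in $\delta$. Choose $0<c_0<x_*-\nu$ so small that this persists when the pre-history $p$ is changed by at most $c_0$ in the uniform norm.

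Now fix $\delta$ so small that the final segments of the $x^w$, $w\in W$, are within $c_0/20$ of $p|_{[-h,0]}$. For small $\delta$ there is also a $C^1$-map $\Xi$, from a closed ball containing $W\cup G_\delta(W)$ in its interior to $C^1[-h,0]$, such that
\[
 \Xi(w)=x^w\text{ on }J,\qquad\|\Xi(w)-p\|_\infty\le c_0/20,\qquad\Xi(w)=x_*\text{ near }0.
\]
It is obtained by smoothing $p$ and using a partition of unity.

Let $\rho_*\coloneqq\theta(0)/2$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'>0$ in between. For small $\eps>0$, let $r_\eps$ be any smooth function with the following properties.
\begin{itemize}
\item On $[-1,1]$ it equals $\rho$, except within distance $\eps$ of $0$ and of the jumps of $\rho$.
\item Near a jump its values lie between the two adjacent values of $\rho$. On $[-\eps,\eps]$ its values lie in $I$.
\item For $\xi\ge1$, $r_\eps(\pm\xi)=\rho(\pm1)-(\rho(\pm1)-\rho_*)\,\chi((\xi-1)/\eps)$.
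\end{itemize}
The intervals $\pm[1,1+\eps]$ are the \textbf{walls}. A pair $(g,r)$ as in Section \ref{sec:pre} is \textbf{$\eps$-admissible} if
\[
 \|g-g_0\|_{C^1([-2,2]^2)}\le\eps\quad\text{and}\quad\|r-r_\eps\|_{C^1[-2,2]}\le\eps\ \text{ for some such }r_\eps.
\]

For a solution with pre-history $z\in X$, $z(0)=x_*$, let $T$ be the first positive time at which it descends through $x_*$. Put $z^+\coloneqq x_T$. Fix a level in each output register. Define $w^+\in\R^m$ by requiring that the ascent of $z^+$ passes the $j$-th of these levels at the same time as $p(\cdot-\delta w_j^+)$.

\begin{thm}\label{thm:key}
Let $M>0$. The following statements hold as $\eps\to0$, uniformly for $\eps$-admissible $(g,r)$, for $w\in W$, and for $z\in X$ with
\begin{equation}\label{eq:class}
 z(0)=x_*,\qquad\|z-p\|_\infty\le c_0,\qquad\|z'\|_\infty\le M,\qquad\|z-\Xi(w)\|_{C^1(J)}\le\sqrt\eps.
\end{equation}
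\begin{enumerate}
\item[(a)] $T$, $z^+$ and $w^+$ are defined and are $C^1$-functions of $z$. The solution and its final time converge to those of $x^w$, and $w^+-G_\delta(w)\to0$. Moreover,
\[
 \|z^+-\Xi(w^+)\|_{C^1(J)}=O(\eps).
\]
\item[(b)] Let $v\in T_zX$ with $v(0)=0$ and $\|v\|_{C(J)}+\sqrt\eps\|v\|_\infty\le1$. Then $|Dw^+v|$ and $\|Dz^+v\|_\infty$ are bounded, and
\[
 \|Dz^+v-D\Xi(w^+)Dw^+v\|_{C(J)}\to0.
\]
\item[(c)] If $v=D\Xi(w)e$ with $|e|\le1$, then $Dw^+v-DG_\delta(w)e\to0$.
\end{enumerate}
\end{thm}
\begin{proof}
Constants may depend on $\delta$ and $M$. Let $v$ be as in (b), with $y$ and $\psi$ as in Section \ref{sec:pre}. The vectors in (c) vanish near $0$ and on the plateau part of $J$. Hence they are tangent to $X$, and are covered by (b) up to a bounded factor. For them, let $\bar y$ be the corresponding variation of $x^w$. It vanishes inside the plateaus. On a register with shift $s(w)$ it equals $-\delta(x^w)'Ds(w)e$.

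Call a compact set of times \textbf{quiet} if it lies in $J$, or if it consists of positive times and lies inside a plateau of $x^w$, or inside a register and away from the level $0$ and the stall windows. We follow $x^w$ through its finitely many pieces and prove inductively:
\begin{itemize}
\item $x\to x^w$ uniformly for $t\ge0$, and $x'\to(x^w)'$ uniformly on quiet sets;
\item $y$ is bounded for $t\ge0$;
\item in case (c), $y\to\bar y$ on quiet sets, and $\psi$ converges to the variation of the model's passage time at the end of each piece of a flank.
\end{itemize}
On $J$ the assertions hold by assumption, and $\psi(0)=0$.

\emph{Step 1: the flanks.} A \textbf{sweep} is the passage of the levels within $\eps$ of $0$ or of a jump of $\rho$. By the discussion above, the velocity in a sweep has the correct sign and is bounded away from zero. So a sweep takes the time $O(\eps)$. In \eqref{eq:phase}, $x'(\eta)$ is bounded and $y(\eta)=O(\eps^{-1/2})$. Thus $\psi$ changes by $O(\sqrt\eps)$, and $y=-x'\psi$ remains bounded.

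Consider a piece between two sweeps, or a passive shelf. Here $r=\rho+O(\eps)$ with $\rho$ constant, the velocity of $x^w$ is bounded away from zero, and the lag stays in a quiet set. So \eqref{eq:sdd} and \eqref{eq:phase} are scalar ordinary differential equations. By the induction hypothesis, the data of the first converge to those of the model. The data of the second are bounded, and converge in case (c). Gronwall's inequality gives the assertions on this piece.

In a sweep at the edge of a passive window of type 1--6, the lag stays in a quiet part of a plateau. Therefore $x'$ converges there as well, and so does $y$ in case (c).

\emph{Step 2: the walls.} We treat the lower wall; the upper one is symmetric. Let $t_1$ be the time at which $x$ reaches $-1$. Let $\sigma$ be the time at which the descent of $x^w$ passes $\nu$, and put $R\coloneqq\rho(-1)$. Then $x^w$ leaves $-1$ at the time $\sigma+R$. Since $t_1-\sigma$ is close to $\tau-2d$, we have $\rho_*<t_1-\sigma<R$ with a fixed margin.

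Fix a small $\kappa>0$, and let $\eps$ be small in terms of $\kappa$. On the wall and the adjacent shelf, we have
\begin{equation}\label{eq:steep}
 r'\ge-\eps,\qquad\text{and}\qquad r'\ge c_\kappa/\eps\ \text{ wherever }\ \rho_*+\kappa\le r\le R-\kappa.
\end{equation}
While $x$ is on the wall, the lag is not earlier than a point of the upper plateau. As $x_*-c_0>\nu$, it follows that
\begin{equation}\label{eq:sign}
 x'\le-c_\kappa\ \text{ if }\eta\le\sigma-\kappa,\qquad x'\ge c_\kappa\ \text{ if }\eta\ge\sigma+\kappa.
\end{equation}
Hence $x$ cannot cross $-1-\eps$, where $\eta=t-\rho_*+O(\eps)$. Nor can it return to $-1$ before the time $\sigma+R-2\kappa$.

The wall has width $\eps$, so by \eqref{eq:sign} the lag reaches $\sigma-\kappa$ within a time $O(\eps)$. This stretch is treated like a sweep. From then until $t_2\coloneqq\sigma+R+2\kappa$, the lag stays in $U\coloneqq[\sigma-\kappa,\sigma+3\kappa]$. Indeed, $\eta'=1-r'(x)x'$ is positive at the left end of $U$. At the right end, $r(x)=t-\eta$ lies in $[\rho_*+\kappa,R-\kappa]$. So $x$ is on the wall, and $\eta'<0$ by \eqref{eq:steep} and \eqref{eq:sign}.

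On $U$, the function $y$ is bounded, and $x'$ is negative and bounded away from zero. As $B=-1+O(\eps)$, \eqref{eq:steep} shows that the coefficient $A$ in \eqref{eq:var} is bounded above independently of $\kappa$. It also shows that $A\le-c'_\kappa/\eps$ for $t\le\sigma+R-2\kappa$. Both $x'$ and $y$ solve \eqref{eq:var}. Therefore they remain bounded, and
\begin{equation}\label{eq:plateau}
 |x+1|+|x'|+|y|\le C_\kappa\eps\qquad\text{on }[t_1+\kappa,\sigma+R-2\kappa].
\end{equation}
In the remaining time up to $t_2$ we have $|x+1|+|y|\le C\kappa$, with $C$ independent of $\kappa$.

For $t\ge\sigma+R+\kappa+\eps$ we have $\eta\ge\sigma+\kappa$. By \eqref{eq:sign}, $x$ has left the wall at the time $t_2$ and does not return to it. On the shelf, $r=R+O(\eps)$ and $r'=O(\eps)$, and the lag lies in a quiet set. So we may compare \eqref{eq:sdd} and \eqref{eq:var} directly with the equations for $x^w$ and $\bar y$. The values $x^w(t_2)+1$ and $\bar y(t_2)$ are $O(\kappa)$ too. Apply Gronwall's inequality, let $\eps\to0$, and then let $\kappa\to0$. This gives the assertions up to the end of the shelf, which $x^w$ crosses with positive velocity. The induction is complete.

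\emph{Step 3: conclusion.} The crossings which define $T$ and $w^+$ are transversal, and $T>h$. By Theorem \ref{thm:walther}, $T$, $z^+$ and $w^+$ are of class $C^1$. If $t_j^*$ is the time at which $x$ passes the fixed level in the $j$-th output register, then
\[
 Dz^+v=y_T+\psi(T)\,x'_T,\qquad\delta\,Dw_j^+v=\psi(t_j^*)-\psi(T).
\]
This gives (c), the convergence statements in (a) and the bounds in (b).

On the plateau part of $J$, the two remaining estimates follow from the analogue of \eqref{eq:plateau} for the upper wall. On an output register the lag lies in a quiet part of the lower plateau. There, \eqref{eq:plateau} and \eqref{eq:phase} give
\[
 x'=1-\nu x+O(\eps),\qquad\psi=\psi(t_j^*)+O(\eps).
\]
Thus, on the $j$-th interval of $J$, $z^+$ is within $O(\eps)$ of the ramp $p(\cdot-\delta w_j^+)$ in $C^1$. Moreover, $Dz^+v=-\delta p'(\cdot-\delta w_j^+)Dw_j^+v+O(\eps)$ there. These are the required estimates.
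\end{proof}

\section{Realisation of finite-dimensional dynamics}\label{sec:real}

Both main theorems are consequences of the following statement.

\begin{prop}\label{prop:real}
Let $F\colon K\to\inter K$ be a test map and $\gamma>0$, and let $I$ be as in Section \ref{sec:model}. Then $\rho$ can be chosen so that, for all small $\eps$, every $\eps$-admissible pair realises a test map $\widetilde F$ with $\|\widetilde F-F\|_{C^1}<\gamma$. The solutions involved satisfy $|x|<2$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to the class $\mathcal C$.} By Brouwer's theorem and a translation, we may assume $F(0)=0$. Extend $F$ to an embedding $K'\to\inter K$ of a slightly larger compact convex set.

The set $\mathcal C(K')-\mathcal C(K')$ is a linear space. Its $C^1$-closure contains the derivatives of $(1+t\ell)^{-1}-1$ with respect to $t$ at $t=0$, and hence all powers $\ell^j$, $j\ge1$, of linear functions. These span the polynomials vanishing at $0$. After an arbitrarily small change of $F$, we may therefore assume
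\[
 F=F^1-F^2,\qquad F^1,F^2\in\mathcal C(K')^n.
\]
Let $m\coloneqq2n$ and write $w=(w^1,w^2)\in\R^n\times\R^n$. Choose a compactly supported $C^1$-map $Q$ with $Q\circ F=F^2$ on $K'$. Introduce the coordinates
\[
 u\coloneqq w^1-w^2,\qquad q\coloneqq w^2-Q(u).
\]
Put $W\coloneqq\{u\in K',\ |q|\le1\}$ and $G(w)\coloneqq(F^1(u),F^2(u))$. Then $G\in\mathcal C(W)^m$, and in the new coordinates $G$ is the map $(u,q)\mapsto(F(u),0)$. Let $\gamma_1>0$ be small. By Proposition \ref{prop:program} we arrange that $G_\delta$ is $\gamma_1$-close to this map in $C^1$. Fix $J$, $c_0$, $\delta$ and $\Xi$ as in Section \ref{sec:key}.

\emph{Step 2: coordinates for the return map.} Let $Y_0\coloneqq\{\varphi\in C^1[-h,0];\ \varphi(0)=\varphi'(0)=0\}$. Fix a smooth $\zeta$ supported near $0$ and away from $J$, with $\zeta(0)=0$, $\zeta'(0)=1$ and $\|\zeta\|_\infty\le c_0/60$. For $w\in W$ and $\varphi\in Y_0$ put
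\[
 z(w,\varphi)\coloneqq\Xi(w)+\varphi+g\big(x_*,1+\varphi(-r(x_*))\big)\zeta.
\]
Since $-r(x_*)$ lies in the plateau part of $J$, we have $z(w,\varphi)\in X$. Conversely, for any given $w$, every $z\in X$ with $z(0)=x_*$ has this form, with $\varphi=z-\Xi(w)-z'(0)\zeta$. Hence the return map lifts to
\[
 \Pi(w,\varphi)\coloneqq(w^+,\varphi^+),\qquad\varphi^+\coloneqq z^+-\Xi(w^+)-(z^+)'(0)\zeta.
\]
Let $M_0\coloneqq2(3+\sup_w\|\Xi(w)'\|_\infty+3\|\zeta'\|_\infty)$ and
\[
 \mathcal B_0\coloneqq\{\varphi\in Y_0;\ \|\varphi\|_\infty\le c_0/2,\ \|\varphi'\|_\infty\le M_0,\ \|\varphi\|_{C^1(J)}\le\sqrt\eps\}.
\]
For $\varphi\in\mathcal B_0$, the function $z(w,\varphi)$ satisfies \eqref{eq:class} with $M=2M_0$. We have $|x'|\le3$ for $t\ge0$. So Theorem \ref{thm:key}(a) gives $\varphi^+\in\frac12\mathcal B_0$ for small $\eps$.

\emph{Step 3: choice of the norm.} Equip $Y_0$ with the norm
\[
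 \|\varphi\|_*\coloneqq N\big(\|\varphi\|_{C(J)}+\sqrt\eps\|\varphi\|_\infty+\eps'\|\varphi'\|_\infty\big),
\]
which is equivalent to the $C^1$-norm. By Theorem \ref{thm:key}(b), $\|\partial_\varphi w^+\|\le C/N$ with $C$ independent of $\eps$ and $\eps'$. Fix $N$ so large that this is smaller than $\gamma_1$, and that $1/N$ is small compared with $\delta(1-\nu)$. By (a) and (c), $w^+(\cdot,\varphi)\to G_\delta$ in $C^1(W)$, uniformly on $\mathcal B_0$.

By (a) and (b), $\varphi^+$ and $D\varphi^+$ tend to zero as maps into $C(J)$, and they are bounded as maps into $C[-h,0]$. Here we use that $(z^+)'(0)=g(x_*,z^+(-r(x_*)))$. By \eqref{eq:var}, they are also bounded as maps into $C^1[-h,0]$, uniformly on $W\times\mathcal B_0$, by a constant $C_1$ depending on $\eps$ and $r$. Put $\eps'\coloneqq\eps/(1+C_1)$. Then $\varphi^+$ and $D\varphi^+$ tend to zero in the norm $\|\cdot\|_*$.

Now regard $u$ as the base variable and $(q,\varphi)$ as the fibre variable, ranging in $\mathcal B\coloneqq\{|q|\le1\}\times\mathcal B_0$. For small $\eps$, the map $\Pi$ is $O(\gamma_1)$-close to $(F(u),0)$ in value and derivative, with a constant depending only on $Q$. So Lemma \ref{lem:graph} applies if $\gamma_1$ was chosen small enough. It gives an invariant $C^1$-graph $u\mapsto(w(u),\varphi(u))$ over $K$. The induced map $\widetilde F$ is $O(\gamma_1)$-close to $F$ in $C^1$, and is therefore a test map.

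\emph{Step 4: the properties (R1) and (R2).} Put $\iota(u)\coloneqq z(w(u),\varphi(u))$. Rising ramps have slope at least $1-\nu$, so
\[
 \|\Xi(w)-\Xi(\tilde w)\|_{C(J)}\ge\delta(1-\nu)\max_j|w_j-\tilde w_j|.
\]
The map $u\mapsto\varphi(u)|_J$ has Lipschitz constant at most $1/N$. Thus $\iota$ is bi-Lipschitz, and hence a $C^1$-embedding. Every element of $\iota(K)$ descends through $x_*$ at $0$. So $T$ is the first return time, and (R1) holds.

Let $x$ and $\bar x$ be the solutions with the pre-histories $\phi$ and $\iota(u_0)$ in (R2). Inserting $\bar x(t-r(x(t)))$, we find
\[
 |x'(t)-\bar x'(t)|\le C\sup_{s\le t}|x(s)-\bar x(s)|,
\]
where $C$ involves the Lipschitz constant of $\bar x$ but not that of $\phi$. By Gronwall's inequality, $x-\bar x=O(\Delta)$ in $C^1$ on bounded intervals of positive times. By transversality and the boundedness of $\bar x''$, the solution $x$ returns to the level $x_*$ with a segment in $X$ at $C^1$-distance $O(\Delta)$ from $\iota(u_1)$, where $u_1\coloneqq\widetilde F(u_0)$. Since $\varphi(u_1)\in\frac12\mathcal B_0$, this segment equals $z(w(u_1),\varphi)$ for some $\varphi\in\mathcal B_0$ if $\Delta$ is small. Iterating \eqref{eq:attr} yields (R2).
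\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\nu\coloneqq\mu/k$. The substitution $x(t)=\lambda\tilde x(kt)$ replaces $(g,r)$ by
\[
 \tilde g(\xi,\zeta)=\frac{g(\lambda\xi,\lambda\zeta)}{k\lambda},\qquad\tilde r(\xi)=kr(\lambda\xi).
\]
As $\lambda\to0$, $\tilde g\to g_0$ in $C^1([-2,2]^2)$. Take $\eps$ and $r_\eps$ from Proposition \ref{prop:real} with $I=\{2\tau\}$. Choose $\lambda<\gamma/2$ such that $\|\tilde g-g_0\|_{C^1}<\eps$, and let $r(x)\coloneqq r_\eps(x/\lambda)/k$. This proves the theorem with $h=5\tau/k$. Nearby pairs are $\eps$-admissible too, after the same substitution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
After rescaling time, $g=g_0$. This function is invariant under rescaling of the amplitude. We construct smooth functions $r^j$ and numbers $\lambda_j\to\infty$ such that:
\begin{itemize}
\item $|(r^j)'|\le1$, the range of $r^j$ is a compact subset of $(0,h)$, and $r^j(x)=\rho_*$ for $|x|\ge2\lambda_j$;
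\item $(g_0,r^j)$ realises suitable maps $\widetilde F_1,\ldots,\widetilde F_j$ by solutions with $|x|<2\lambda_j$.
\end{itemize}
Start with $r^0=\rho_*$ and $\lambda_0=1$. Given $r^{j-1}$, apply Proposition \ref{prop:real} to $F_j$ and $\gamma_j$, with an interval $I$ containing $2\tau$ and the range of $r^{j-1}$. The resulting $\eps$ does not depend on how $r_\eps$ is chosen on $[-\eps,\eps]$. For large $\lambda_j$, put $r^j(x)\coloneqq r_\eps(x/\lambda_j)$ for $|x|\ge\eps\lambda_j$, and $r^j\coloneqq r^{j-1}$ for $|x|\le2\lambda_{j-1}$. In between, interpolate slowly from $\rho_*$ to $2\tau$.

Then $r^j(\lambda_j\,\cdot)$ is a permitted choice of $r_\eps$, and $|(r^j)'|\le1$ if $\lambda_j$ is large enough. The earlier realisations are unaffected. The sequence $(r^j)$ is eventually constant on bounded sets, and its limit is the required $r$. For the last assertion, let $(F_j)$ run through a countable dense set of test maps of the unit balls of all dimensions, each infinitely often, and let $\gamma_j\to0$.
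\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Strange attractors}

We use the structural stability of hyperbolic attractors \cite{HP}. If $F$ has a hyperbolic attractor, then every $C^1$-close map has a nearby hyperbolic attractor on which it is topologically conjugate to $F$.

\begin{cor}\label{cor:attr}
Let $g$ be as in Theorem \ref{thm:local}, and let $\Lambda$ be a hyperbolic attractor of a test map $F$. There is a non-empty $C^1$-open set of delays $r$, containing real analytic ones, for which \eqref{eq:sdd} has a compact invariant set $\mathcal A$ with the following properties.
\begin{enumerate}
\item[(a)] The return map to a cross-section of $\mathcal A$ is topologically conjugate to $F|_\Lambda$.
\item[(b)] $\mathcal A$ attracts all Lipschitz continuous pre-histories in a uniform neighbourhood of that cross-section.
\end{enumerate}
For linear $g$, countably many such attractors can be prescribed for a single $r$.
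\end{cor}
\begin{proof}
Apply Theorem \ref{thm:local} or Theorem \ref{thm:univ} with small errors. Let $\widetilde\Lambda$ be the continuation of $\Lambda$, and let $\mathcal A$ be the union of the orbits through $\iota(\widetilde\Lambda)$. Then (a) follows from (R1). In (R2), if $u_0\in\widetilde\Lambda$ and $\Delta$ is small, then $(u_j)$ is a pseudo-orbit with small errors tending to zero. It stays in a trapping neighbourhood of $\widetilde\Lambda$ and converges to $\widetilde\Lambda$. This gives (b). Convolution with a narrow Gaussian makes $r$ real analytic.
\end{proof}

Plykin \cite{Pl} constructed a test map of the two-dimensional disc with a mixing hyperbolic attractor of positive entropy. Its $N$-fold product has a mixing hyperbolic attractor with $N$ unstable directions and $N$ times the entropy. Hence a single equation \eqref{eq:lin0} has coexisting transitive attractors whose dimensions and entropies are unbounded. The limit set of a dense orbit in one of them contains no equilibrium and is not a periodic orbit. So the Poincar\'e--Bendixson theorem fails for \eqref{eq:sdd} with monotone negative feedback, and it fails on an open set of delays.

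\subsection{Models from mathematical biology}

Theorem \ref{thm:local} involves only the linearisation of $g$ at an equilibrium. For Wright's equation in the form
\[
 x'(t)=-\alpha\big(\mathrm e^{x(t-r(x(t)))}-1\big),
\]
we have $\mu=0$ and $k=\alpha$, so it applies for every $\alpha>0$. For Nicholson's equation
\[
 x'(t)=-\mu x(t)+\beta x(\eta(t))\,\mathrm e^{-x(\eta(t))},
\]
the positive equilibrium $\log(\beta/\mu)$ has $k=\mu(\log(\beta/\mu)-1)$. So the theorem applies when $\beta>\mathrm e^2\mu$. In both cases the attractors lie arbitrarily close to the equilibrium, in a region where the feedback is strictly monotone.

\section{Further comments on the hypotheses}\label{sec:comm}

(a) The threshold $k=\mu$ is sharp. If $|k|<\mu$, there are $0<k'<\mu'$ such that small solutions satisfy $D^+|x(t)|\le-\mu'|x(t)|+k'\|x_t\|_\infty$. By Halanay's inequality they decay exponentially, whatever the bounded delay. The size of the neighbourhood does not depend on $r$. Hence the conclusion of Theorem \ref{thm:local} is false in this case. We have not treated $\mu<0$ or positive feedback.

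(b) The solutions in Theorem \ref{thm:local} are slowly oscillating: their zeros are further apart than $r(0)$. This is the class for which \cite{W95,KA} obtain planar dynamics. The hypothesis of \cite{KA,K19} which fails here is the monotonicity of $\eta$. In our examples the lag moves backwards in the sweeps, that is, during a time $O(\eps)$ in each oscillation.

(c) We realise a $C^1$-dense set of maps. We do not claim exact realisation, or approximation in $C^2$. Our delay functions have many local extrema, and the results say nothing about monotone or affine $r$.

\section{Conclusion}\label{sec:con}

A single delay depending on the present state is enough to produce every robust finite-dimensional dynamics, even in a scalar equation whose feedback is linear. These dynamics take place on attracting invariant discs, persist under perturbation of the equation, and are reached from open sets of pre-histories. Any general structure theory for scalar equations with state-dependent delay must therefore restrict the delay function; monotonicity of the feedback does not suffice. It remains open whether a Poincar\'e--Bendixson theorem holds for all monotone $r$.

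\end{document}
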